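\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathptmx,hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Mb}{\overline{\mathbf{M}}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Tb}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\OI}{OI}
\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bet}{Bet}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
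\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Asymptotic Betti Tables]{Asymptotic Betti Tables of Multigraded $\OI$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be a finitely generated $\OI$- or $\FI$-module over a noetherian polynomial algebra, and assume that $\M$ is homogeneous in each column of variables. Every invariant chain of monomial ideals is an example. The positions of all non-zero Betti numbers of the modules $\M_n$ are determined up to a bounded error. It is shown that they agree with the positions for tensor products $B_1^{\otimes n_1}\otimes\cdots\otimes B_k^{\otimes n_k}$, where $(B_1,\ldots,B_k)$ runs through a finite list of tuples of graded algebras. Hence the support of the Betti table of $\M_n$ stays at a bounded distance from the $n$-th dilation of a finite union of lattice polygons. The unions that occur are classified. The bounded error cannot be removed: already for squarefree monomial ideals, it is undecidable whether the Castelnuovo-Mumford regularity is eventually linear.
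\end{abstract}

\maketitle

\section{Introduction}

An $\OI$-module $\M$ over a polynomial $\OI$-algebra $\Pb$, in the sense of \cite{NR2}, is a sequence of modules $\M_n$ over the rings
\[
\Pb_n=K[x_{i,j}\mid 1\le i\le c,\ 1\le j\le n]
\]
that is compatible with inserting new columns of variables. Chains of ideals that are invariant under symmetric groups, or under the monoid $\Inc$ of increasing maps, are the basic examples. Nagel \cite{N} proved that a finitely generated graded module $\M$ has a rational equivariant Hilbert series. He deduced that each fixed Betti number of $\M_n$ is eventually a polynomial in $n$. This describes one corner of a table whose size typically grows linearly in $n$. For the height and the width of the table, he conjectured eventual linearity \cite[Conjectures 7.4 and 7.6]{N}, extending conjectures in \cite{LNNR,LNNR2}. The underlying problem is to describe the entire Betti table of $\M_n$ for large $n$ (see the survey \cite{JLR}).

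The closest earlier result is due to Murai \cite{Mu}. For symmetric monomial ideals with $c=1$, he showed that the non-zero entries eventually form finitely many line segments (see also \cite{MR,Ra}). Ganapathy \cite{Ga} found similar lines for $\GL$-equivariant modules with $c=1$, and he proposed to explain such patterns by stratifying derived categories. For $\Inc$-invariant chains of monomial ideals with $c=1$, Le and Nguyen \cite{LN} proved that the regularity is asymptotically linear and, for saturated chains, that the projective dimension is eventually linear. Chains of edge ideals are treated in \cite{HNT,HHLNN}.

In this article we describe the whole table, for any $c$ and in any characteristic. We assume that $\M$ is \emph{multigraded}, that is, graded by the degrees in the individual columns. This covers all invariant chains of monomial ideals, generic determinantal ideals and their powers, and all $\GL_n$-equivariant polynomial modules.

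The following construction provides the model. Let $A=K[x_1,\ldots,x_c]$, so that $\Pb_n=A^{\otimes n}$. If $B_1,\ldots,B_k$ are graded quotients of $A$, then
\begin{equation}\label{eq:product}
B_1^{\otimes n_1}\otimes\cdots\otimes B_k^{\otimes n_k},\qquad n_1+\cdots+n_k=n,
\end{equation}
is a $\Pb_n$-module whose Betti numbers are given by the K\"unneth formula. For a multigraded $\Pb_n$-module $N$, set
\[
\Bet(N)=\{(i,a)\in\N_0\times\N_0^n\mid [\Tor_i^{\Pb_n}(N,K)]_a\ne0\}.
\]
We regard $a$ as a word. The \emph{distance} between $(i,a)$ and $(i',a')$ is $|i-i'|$ plus the least number of insertions and deletions of letters that turn $a$ into $a'$. Two sets are \emph{$C$-close} if every element of either set is at distance at most $C$ from the other set. Betti numbers do not change under field extensions, so we assume that $K$ is algebraically closed.

\begin{thm}\label{thm:main}
Let $\M$ be a finitely generated multigraded $\OI$- or $\FI$-module over $\Pb$. There are a constant $C$ and a finite set $\cC$ of tuples $(B_1,\ldots,B_k)$ of non-zero graded quotients of $A$ such that, for every $n\gg0$, the set $\Bet(\M_n)$ is $C$-close to
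\[
\bigcup_{(B_1,\ldots,B_k)\in\cC}\ \ \bigcup_{n_1+\cdots+n_k=n}\Bet\big(B_1^{\otimes n_1}\otimes\cdots\otimes B_k^{\otimes n_k}\big).
\]
\end{thm}

Thus the multidegrees of the syzygies form a regular language, up to a bounded number of edits. Passing to total degrees gives a limit shape. Denote by $\Pi(B_1,\ldots,B_k)\subset\R^2$ the convex hull of the points $(p,d)$ such that $\beta^A_{p,d}(B_t)\neq0$ for some $t$. It is a possibly degenerate lattice polygon containing the origin.

\begin{thm}\label{thm:shape}
With $\M$ and $\cC$ as above, let $\Omega$ be the union of the polygons $\Pi(B_1,\ldots,B_k)$ with $(B_1,\ldots,B_k)\in\cC$. For $n\gg0$, the Hausdorff distance between
\[
\{(i,j)\mid \beta_{i,j}^{\Pb_n}(\M_n)\ne0\}\quad\text{and}\quad n\cdot\Omega
\]
is bounded independently of $n$. Conversely, every finite union of polygons of the form $\Pi(B_1,\ldots,B_k)$ arises in this way from an $\OI$-module.
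\end{thm}

The set $\Omega$ need not be convex, and it can be two-dimensional even if $c=1$ (see Example~\ref{ex:shapes}). The theorem says both that there are no syzygies far from $n\Omega$ and that the table has no large holes inside $n\Omega$. The height and the width of the table are two values of the support function of $\Omega$.

\begin{cor}\label{cor:reg}
If $\M_n\ne0$ for $n\gg0$, then
\[
\reg\M_n=n\cdot\max\reg B_t+O(1)\quad\text{and}\quad \pd\M_n=n\cdot\max\pd_AB_t+O(1),
\]
where the maxima are taken over all algebras appearing in $\cC$.
\end{cor}

The error terms in these statements are unavoidable, and no algorithm predicts their eventual behavior (see Theorem~\ref{thm:machine} for a more precise statement).

\begin{thm}\label{thm:undecidable}
There is no algorithm that decides, given generators of a squarefree monomial $\OI$-ideal $\Ib$, whether $\reg(\Pb_n/\Ib_n)$ is eventually a linear function in $n$.
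\end{thm}

In particular, \cite[Conjecture 7.4]{N} fails for such ideals. The multigrading is used in an essential way in our positive results. We do not prove them for modules that are merely $\Z$-graded (see Conjecture~\ref{conj:graded}).

Our main tools are difference operators $\Delta_Q$, one for each graded subspace $Q$ of a truncation of $A$. Operators of this kind were used by Sam and Snowden \cite[Section 5]{SS}, who showed that complexes over certain twisted commutative algebras are annihilated by a product of them. We prove an ordered analog, using a decomposition of monomial modules in the spirit of \cite{NR} and \cite[Proposition 4.1]{N}. The algebras $B_t$ then appear as eigenvalues of commuting operators on Koszul homology.

\smallskip

The paper is organized as follows. Section~\ref{sec:prelim} contains notation and two uniformity results. Difference operators are studied in Section~\ref{sec:difference}, and the modules annihilated by one of them in Section~\ref{sec:pure}. The two halves of Theorem~\ref{thm:main} are established in Sections~\ref{sec:locate} and~\ref{sec:nonvanishing} and combined in Section~\ref{sec:shape}. Section~\ref{sec:undecidable}, which is independent of the preceding ones, treats undecidability. We close with a conjecture.

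\section{$\OI$-modules and Betti Numbers}\label{sec:prelim}

We fix notation and reduce to modules whose components have finite length.

Write $[n]=\{1,\ldots,n\}$. An $\OI$-module $\M$ over $\Pb$ consists of $\Pb_n$-modules $\M_n$ and maps $\eps_*\colon\M_m\to\M_n$ for the strictly increasing maps $\eps\colon[m]\to[n]$. These maps are functorial and compatible with $x_{i,j}\mapsto x_{i,\eps(j)}$. We call $n$ the \emph{width}, and we say that $\eps_*$ \emph{inserts} the columns outside the image of $\eps$. The free module $\Fb^d$ has, in width $n$, a basis $e_\pi$ indexed by the strictly increasing maps $\pi\colon[d]\to[n]$. Finitely generated $\OI$-modules are noetherian \cite[Theorem 6.15]{NR2}. A finitely generated $\FI$-module is finitely generated as an $\OI$-module \cite[Remark 3.17]{NR2}, so it suffices to consider $\OI$-modules.

\begin{defn}
Grade $\Pb_n$ by $\N_0^n$, giving $x_{i,j}$ the $j$-th unit vector as its degree. An $\OI$-module $\M$ is \emph{multigraded} if each $\M_n$ is $\N_0^n$-graded and every $\eps_*$ is homogeneous, where the inserted columns receive degree zero. The \emph{total degree} of $a\in\N_0^n$ is the sum of its entries.
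\end{defn}

Until the end of Section~\ref{sec:shape}, we fix a finitely generated multigraded $\OI$-module $\M$. It is a quotient $\Fb/\Nb$, where $\Fb$ is a finite direct sum of modules $\Fb^d$ with homogeneous generators. We use a monomial order on $\Fb$ that is preserved by all maps $\eps_*$ (see \cite[Section 5]{N}). The initial modules of the $\Nb_n$ then form a monomial $\OI$-submodule $\ini(\Nb)$.

\begin{lem}\label{lem:D0}
There is an integer $D_0$ such that all entries of $a$ are at most $D_0$ whenever $(i,a)\in\Bet(\M_n)$ for some $n$.
\end{lem}

\begin{proof}
The multigraded Betti numbers of $\M_n$ are at most those of $\Fb_n/\ini(\Nb)_n$. The latter is a direct sum of shifted quotients of $\Pb_n$ by monomial ideals. Since $\Fb$ and $\ini(\Nb)$ are finitely generated, the entries of the shifts and the exponents in the generators of these ideals are bounded independently of $n$. Now use the Taylor resolution.
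\end{proof}

The next result will allow us to adjust widths. It concerns $\OI$-modules $V$ over $K$. Let $t_i(V)$ be the largest width in which the $i$-th $\OI$-homology of $V$ is non-zero. Gan and Li \cite[Theorem 4]{GL} proved that
\begin{equation}\label{eq:GL}
t_i(V)\le i+2^{2^e}e\quad\text{for all $i$, provided } t_0(V),t_1(V)\le e.
\end{equation}

\begin{lem}\label{lem:zeros}
There is an integer $m_0$ with the following property. If $(i,a'0^ma'')$ lies in $\Bet(\M_n)$ and $m_0\le m'\le m$, then $(i,a'0^{m'}a'')$ lies in $\Bet(\M_{n-m+m'})$.
\end{lem}

\begin{proof}
Suppose that the generators and relations of $\M$ have width at most $e$. For fixed words $b',b''$, taking the components of degree $b'0^mb''$ for all $m$ is an exact functor to $\OI$-modules over $K$. It sends a shift of $\Fb^d$ to a free module generated in widths at most $d$. Hence it sends $\M$ to a module with $t_0,t_1\le e$.

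In degree $a'0^ma''$, the Koszul complex of $\M$ involves only the variables outside the $m$ middle columns. As $m$ varies, it is therefore a complex of $\OI$-modules over $K$ with $t_0,t_1\le e$. Let $\varphi\colon V\to V'$ be one of its differentials. Its cokernel $V''$ also satisfies $t_0,t_1\le e$. By \eqref{eq:GL},
\[
t_0(\ker\varphi)\le\max\{t_0(V),t_1(\im\varphi)\}\le\max\{e,t_2(V'')\}\le m_0:=2+2^{2^e}e.
\]
So the Koszul homology is generated in widths at most $m_0$. If it vanishes in a width $m'\ge m_0$, then it vanishes in all larger widths.
\end{proof}

The regularity of a graded ideal of $A$ is bounded in terms of $c$ and the degrees of its generators \cite{CS}. Thus we can fix $D\ge D_0$ such that
\begin{equation}\label{eq:D}
\beta^A_{p,d}(A/J)=0\ \text{ if $d>D$ and $J$ is generated in degrees at most $D_0$.}
\end{equation}
Set $\Ab=A/(x_1,\ldots,x_c)^{D+1}$. We call a multigraded $\OI$-module \emph{truncated} if it is finite-dimensional in each width and all entries of its degrees are at most $D$. Let $\Mb$ be the quotient of $\M$ by the components whose degree has an entry greater than $D$. It is truncated. In degrees $a\in\{0,\ldots,D\}^n$, the modules $\M_n$ and $\Mb_n$ have the same Koszul complex. Betti numbers of quotients of $\Ab$ are always taken over $A$.

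\section{Difference Operators}\label{sec:difference}

In this section we introduce the operators $\Delta_Q$ and show that a product of them annihilates $\Mb$. All complexes are graded homologically.

Let $Z$ be a bounded complex of truncated $\OI$-modules. Its \emph{shift} $\Sigma Z$ is given by $(\Sigma Z)_n=Z_{n+1}$. The module structure, the grading and the maps $\eps_*$ refer to the last $n$ columns. For $f\in\Ab$ and $z\in Z_n$, let $[f,z]\in Z_{n+1}$ be obtained by inserting a new first column and multiplying by $f$ in that column. For every graded subspace $Q\subset\Ab$, this gives a morphism $Q\otimes Z\to\Sigma Z$. Define
\[
\Delta_QZ=\cone(Q\otimes Z\to\Sigma Z).
\]
We denote the zero subspace by $\bullet$, so that $\Delta_\bullet=\Sigma$.

An \emph{operator word} is a finite sequence $u=Q_1\cdots Q_r$ of graded subspaces of $\Ab$. Set $\Delta_u=\Delta_{Q_r}\cdots\Delta_{Q_1}$ and $\cK(u)=(\Delta_u\Mb)_0$. Explicitly,
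\begin{equation}\label{eq:cube}
\cK(u)=\bigoplus_{S\subset[r]}\Big(\bigotimes_{s\in S}Q_s\Big)\otimes\Mb_{[r]\setminus S},
\end{equation}
where $\Mb_{[r]\setminus S}$ is the value of $\Mb$ on the ordered set $[r]\setminus S$. The summand for $S$ has homological degree $|S|$. The differential inserts a column $s\in S$ and multiplies by the factor from $Q_s$ in that column.

A column labelled $\bullet$ is present in every non-zero summand, so $A$ acts on $\cK(u)$ through it. We therefore also allow integers $d\in\{0,\ldots,D\}$ as letters. Such a letter stands for a column labelled $\bullet$ in which we tensor with the Koszul complex of $A$ and then take the part of degree $d$. In particular,
\[
H_i(\cK(a))=[\Tor_i^{\Pb_n}(\M_n,K)]_a\quad\text{for } a\in\{0,\ldots,D\}^n .
\]
For any words $y,y'$, the assignment $n\mapsto\cK(y\bullet^ny')$ is a bounded complex of truncated $\OI$-modules. Applying $\Delta_Q$ to it gives $n\mapsto\cK(yQ\bullet^ny')$. In width zero this is an exact triangle
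\begin{equation}\label{eq:triangle}
Q\otimes\cK(yy')\to\cK(y\bullet y')\to\cK(yQy')\to .
\end{equation}

\begin{lem}\label{lem:convert}
If $H_i(\cK(yQy'))\ne0$, then $H_{i-1}(\cK(yy'))\ne0$ or $H_i(\cK(ydy'))\ne0$ for some $d\in\{0,\ldots,D\}$.
\end{lem}

\begin{proof}
By \eqref{eq:triangle}, we may assume that $W=\cK(y\bullet y')$ has non-zero $i$-th homology. It is a bounded complex of graded $A$-modules concentrated in degrees $0,\ldots,D$. The $i$-th term of its minimal free resolution must then have a generator of some degree $d\le D$. This means that $H_i(\cK(ydy'))\neq0$.
\end{proof}

Subwords are not required to consist of consecutive letters.

\begin{defn}
An operator word is \emph{alive} if it is a subword of an operator word $u$ such that $\cK(u)$ is not exact.
\end{defn}

Subwords of alive words are alive. Moreover, if $\cK(u\bullet^ma)$ is not exact for some $m$ and some word $a$ of integers, then $u$ is alive. Indeed, the complex remains non-exact if the letters of $a$ are replaced by $\bullet$.

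\begin{thm}\label{thm:recurrence}
There is an operator word $Q_1\cdots Q_L$ that is not alive.
\end{thm}

\begin{proof}
Write $\Mb=\Fb/\Nb'$. We first treat the module $\Fb/\ini(\Nb')$. It is a direct sum of truncated modules $Y=\Fb^d/N$, where $N$ is a monomial submodule.

Distinguishing whether $\pi(1)>1$ or $\pi(1)=1$ for a basis element $e_\pi$ gives $\Sigma\Fb^d=(A\otimes\Fb^d)\oplus(A\otimes\Fb^{d-1})$, where $\Fb^{-1}=0$. As $N$ is monomial, it follows that
\[
\Sigma Y=\bigoplus_\mu\Fb^d/N_\mu\ \oplus\ \bigoplus_\mu\Fb^{d-1}/N'_\mu .
\]
Here $\mu$ runs through the monomials of $\Ab$, the submodules $N_\mu$ and $N'_\mu$ are monomial, and $N_\mu\supset N$. The map $[\mu,-]$ is the projection of $Y$ onto $\Fb^d/N_\mu$. Let $Q(Y)$ be spanned by the monomials $\mu$ with $N_\mu=N$. Then $Q(Y)\otimes Y\to\Sigma Y$ is injective, and its cokernel is the sum of the remaining summands. We call these the \emph{children} of $Y$. A child has a smaller $d$ or a strictly larger $N$. By noetherianity and K\"onig's lemma, $Y$ has only finitely many descendants.

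List the summands of $\Fb/\ini(\Nb')$ and all their descendants as $Y_1,\ldots,Y_L$, in such a way that the children of each $Y_t$ come after $Y_t$. Set $Q_t=Q(Y_t)$. Let $\cD_t$ be the triangulated subcategory of the derived category generated by $Y_t,\ldots,Y_L$. Then $\Sigma\cD_t\subset\cD_t$, and so every $\Delta_Q$ preserves $\cD_t$. Since $\Delta_{Q_t}Y_t\in\cD_{t+1}$, we get $\Delta_{Q_t}\cD_t\subset\cD_{t+1}$. As $\cD_{L+1}=0$, the complex $\Delta_u(\Fb/\ini(\Nb'))$ is exact whenever $u$ contains $Q_1\cdots Q_L$.

Now let $u$ be obtained from $Q_1\cdots Q_L$ by inserting letters $\bullet$, and let $r$ be its length. The complex \eqref{eq:cube} has a basis of tensors $(\bigotimes_{s\in S}\mu_s)\otimes\nu$, where the $\mu_s$ are monomials and $\nu$ is a monomial outside $\ini(\Nb')$. Label such a tensor by the monomial of $\Fb_r$ obtained from $\nu$ by inserting all the $\mu_s$. The differential inserts one $\mu_s$ and passes to the normal form. Since insertions preserve the monomial order, it does not increase labels. The part that preserves labels is the differential for $\Fb/\ini(\Nb')$. Hence $\cK(u)$ has a finite filtration whose associated graded complex is exact, and so it is exact.

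Finally, \eqref{eq:triangle} shows that $\cK(u)$ is exact for every operator word $u$ containing $Q_1\cdots Q_L$.
\end{proof}

We fix $Q_1,\ldots,Q_L$ from now on.

\section{Pure Modules}\label{sec:pure}

Here we analyze the modules that are annihilated by a single difference operator. This leads to the tuples of algebras in Theorem~\ref{thm:main}.

A truncated module $H$ is \emph{$Q$-pure} if $Q\otimes H\to\Sigma H$ is bijective. For a graded ideal $J\subset\Ab$, let $\Tb_J$ be the $\OI$-module $n\mapsto(\Ab/J)^{\otimes n}$. It is $Q$-pure if and only if $Q$ is a \emph{complement} of $J$, that is, $\Ab=J\oplus Q$.

\begin{lem}\label{lem:pure}
\begin{itemize}
\item[(a)] The $Q$-pure modules are closed under kernels, cokernels, extensions and $\Sigma$.
\item[(b)] A $Q$-pure module $H$ is a finite direct sum $\bigoplus_JH^J$, where $J$ runs through graded ideals with complement $Q$ and $H^J$ has a finite filtration whose quotients are isomorphic to $\Tb_J$.
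\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because $Q\otimes-$ and $\Sigma$ are exact and $\Sigma H\cong Q\otimes H$.

For (b), write $[f_1,\ldots,f_n,h]$ for the iterated insertion into $h\in H_0$. It gives an isomorphism $Q^{\otimes n}\otimes H_0\to H_n$. Fix a homogeneous basis $\{\mu\}$ of $Q$, and define endomorphisms $\theta_{f,\mu}$ of $H_0$ by
\[
[f,h]=\sum_\mu[\mu,\theta_{f,\mu}h].
\]
The element $[f,g,h]$ arises from $[g,h]$ by inserting a first column, and from $[f,h]$ by inserting a second column. Reducing $f$ and $g$ in the two possible orders gives
\[
\sum_{\mu,\nu}[\mu,\nu,\theta_{f,\mu}\theta_{g,\nu}h]=[f,g,h]=\sum_{\mu,\nu}[\mu,\nu,\theta_{g,\nu}\theta_{f,\mu}h].
\]
Hence these endomorphisms commute.

If $V\subset H_0$ is stable under all of them, then the submodule generated by $V$ is $Q^{\otimes n}\otimes V$ in width $n$, so it is $Q$-pure. Thus the generalized eigenspaces decompose $H$, and invariant flags filter the summands. Each quotient of such a filtration is $Q$-pure and generated by one element $h$ of width zero. The annihilator $J$ of $[1,h]$ in $\Ab$ is a graded ideal with complement $Q$. The surjection from $\Tb_J$ onto the quotient is bijective by a dimension count. The eigenvalues of $h$ are the entries of the projection $\Ab\to Q$ along $J$, so they determine $J$ and are determined by it.
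\end{proof}

We say that $J$ \emph{occurs} in $H$ if $H^J\ne0$. Equivalently, $\Tb_J$ is a composition factor of $H$ in the abelian category of $Q$-pure modules.

\begin{rem}\label{rem:several}
We will also use modules $H_{n_1,\ldots,n_k}$ that are $\OI$-modules in each of $k$ widths, with commuting insertions. Suppose that $H$ is pure in each width. The endomorphisms of $H_{0,\ldots,0}$ belonging to different widths commute as well, by the same computation. Hence $H$ has a finite filtration whose quotients are external tensor products $\Tb_{J_1}\boxtimes\cdots\boxtimes\Tb_{J_k}$.
\end{rem}

Let $\Phi_dZ$ be the complex obtained from $n\mapsto Z_{n+1}$ by tensoring the \emph{last} column with the Koszul complex and taking the part of degree $d$ in that column.

\begin{lem}\label{lem:moves}
Let $Z$ be a bounded complex of truncated modules.
\begin{itemize}
\item[(a)] If $H_q(Z)$ is not $Q$-pure, then $H_q(\Delta_QZ)$ or $H_{q+1}(\Delta_QZ)$ is non-zero.
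\item[(b)] Assume that $H_{q'}(Z)$ is $Q$-pure for $|q'-q|\le r$, where $r\ge1$, and that $J$ occurs in $H_q(Z)$. If $Q'$ is not a complement of $J$, then the same holds for $\Delta_{Q'}Z$, with $r-1$ in place of $r$ and with $q$ or $q+1$ in place of $q$.
\item[(c)] If the homology of $Z$ is $Q$-pure, then so is the homology of $\Delta_{Q'}Z$. Any ideal occurring in the latter occurs in the former and does not have $Q'$ as a complement.
\item[(d)] If $H_q(Z)$ is $Q$-pure for $i-c\le q\le i$, then $H_i(\Phi_dZ)$ is $Q$-pure. If $J$ occurs in it, then $J$ occurs in $H_{i-p}(Z)$ for some $p$ with $\beta_{p,d}(\Ab/J)\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\iota_q$ be the map $Q'\otimes H_q(Z)\to\Sigma H_q(Z)$. Then $H_q(\Delta_{Q'}Z)$ is an extension of $\ker\iota_{q-1}$ by the cokernel of $\iota_q$. This gives (a) and the purity statements in (b) and (c).

In (b), suppose that $\iota_q$ is bijective on $H_q(Z)^J$. This module has $\Tb_J$ as a submodule and as a quotient. So $Q'\to\Ab/J$ is injective and surjective, a contradiction. Hence $J$ occurs in the kernel or the cokernel of $\iota_q$.

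In (c), the complex $Z$ is an iterated extension of shifts of the modules $\Tb_J$ that occur in its homology, and $\Delta_{Q'}\Tb_J=\cone(Q'\to\Ab/J)\otimes\Tb_J$.

For (d), note that the Koszul complex has length $c$. So $H_i(\Phi_dZ)$ does not change if we truncate $Z$ to the homological degrees $i-c,\ldots,i$. The truncation is an iterated extension of shifts of modules $\Tb_J$, and $H_p(\Phi_d\Tb_J)=[\Tor_p^A(\Ab/J,K)]_d\otimes\Tb_J$. Conclude by the long exact sequences.
\end{proof}

Next, we attach a test word to each graded ideal $J\subset\Ab$. Extend a homogeneous basis of $J$ to a homogeneous basis of $\Ab$. Let $v(J)$ be a word that lists all coordinate subspaces for this basis that are not complements of $J$, followed by those among $Q_1,\ldots,Q_L$ that are not complements of $J$. Any subspace has a coordinate complement. If it has only one, then it has only one non-zero Pl\"ucker coordinate, so it is a coordinate subspace. This shows:
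\begin{equation}\label{eq:separate}
\text{every graded ideal $J'\ne J$ has some letter of $v(J)$ as a complement.}
\end{equation}
Set $w(J)=v(J)^L$. Its length is at most $\ell=L(2^{\dim_K\Ab}+L)$.

\begin{defn}
A tuple $\mathbf{J}=(J_1,\ldots,J_k)$ of proper graded ideals of $\Ab$ with $1\le k\le L$ is \emph{admissible} if the word $w(J_1)\cdots w(J_k)$ is alive. We denote by $\Bet_n(\mathbf{J})$ the set of pairs
\[
\big(p_1+\cdots+p_n,\ (a_1,\ldots,a_n)\big)
\]
for which there is a non-decreasing map $t\colon[n]\to[k]$ such that $a_j\le D$ and $\beta_{p_j,a_j}(\Ab/J_{t(j)})\neq0$ for all $j$.
\end{defn}

\section{Locating the Betti Numbers}\label{sec:locate}

We now prove that admissible tuples account for all Betti numbers of $\M_n$. The idea is to remove the letters of a multidegree one at a time. As long as the homology is pure, the removed letters are Betti degrees of a single algebra. When purity fails, we apply the next operator from Theorem~\ref{thm:recurrence}.

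\begin{prop}\label{prop:locate}
There is a constant $C$ such that, for $n>L$, every element of $\Bet(\M_n)$ is at distance at most $C$ from $\Bet_n(\mathbf{J})$ for some admissible tuple $\mathbf{J}$.
\end{prop}

\begin{proof}
For an operator word $u$ and a word $b$ of integers, let $Z(u;b)$ be the complex $m\mapsto\cK(u\bullet^mb)$. Then
\[
Z(uQ;b)=\Delta_QZ(u;b)\quad\text{and}\quad Z(u;db)=\Phi_dZ(u;b).
\]
Let $(i,a)\in\Bet(\M_n)$. We construct triples $(u,b,q)$ such that $b$ is a final segment of $a$ and $H_q(Z(u;b))\ne0$. Thus $u$ is alive at all times. We start with $(\emptyset,a,i)$ and proceed in rounds. At the beginning of round $s$, the word $u$ contains $Q_1\cdots Q_{s-1}$. Set $Q=Q_s$.

\emph{Case 1.} Assume that $H_{q'}(Z(u;b))$ is not $Q$-pure for some $q'$ with $|q'-q|\le\ell$. By Lemma~\ref{lem:moves}(a), we may replace $u$ by $uQ$ and $q$ by $q'$ or $q'+1$. This ends the round.

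\emph{Case 2.} Otherwise, choose an ideal $J$ that occurs in $H_q(Z(u;b))$. Apply Lemma~\ref{lem:moves}(b) to each letter of $w(J)$, and replace $u$ by $uw(J)$. After changing $q$ by at most $\ell$, the module $H_q(Z(u;b))$ is again $Q$-pure and $J$ occurs in it. Now repeat the following step.

If $b$ is empty, the construction stops. Otherwise write $b=db'$.
\begin{itemize}
\item If $H_{q'}(Z(u;b'))$ is $Q$-pure for $q-c\le q'\le q$, then Lemma~\ref{lem:moves}(d) gives some $p$ such that $\beta_{p,d}(\Ab/J)\ne0$ and $J$ occurs in $H_{q-p}(Z(u;b'))$. We \emph{record} $(p,d)$ for $J$ and continue with $(u,b',q-p)$.
\item If one of these modules is not $Q$-pure, we \emph{discard} the letter $d$. By Lemma~\ref{lem:moves}(a), we may pass to a triple $(uQ,b',q'')$ with $|q''-q|\le c+1$. This ends the round.
\end{itemize}

Since $Q_1\cdots Q_L$ is not alive, the construction stops during one of the first $L$ rounds. At that moment $u$ has length at most $L(\ell+1)$ and $H_q(\Delta_u\Mb)\neq0$. Hence $0\le q\le L(\ell+1)$. Each round changes $q$ by at most $\ell+c+1$, apart from subtracting the recorded numbers $p$. So $i$ differs from the sum of all recorded numbers $p$ by a bounded amount. At most $L$ letters were discarded, and all other letters of $a$ were recorded.

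Let $J_1,\ldots,J_k$ be the proper ideals that were chosen in Case 2, in this order. Nothing is recorded for the ideal $\Ab$, so $n>L$ implies $k\ge1$. The final word $u$ contains $w(J_1)\cdots w(J_k)$. Thus $\mathbf{J}=(J_1,\ldots,J_k)$ is admissible. Replace each discarded letter by $0$ and assign $p=0$ to it. Since $\beta_{0,0}(\Ab/J_t)\ne0$ for all $t$, we obtain an element of $\Bet_n(\mathbf{J})$ at a bounded distance from $(i,a)$.
\end{proof}

\section{Non-vanishing of Betti Numbers}\label{sec:nonvanishing}

The goal of this section is the converse of Proposition~\ref{prop:locate}. We fix an admissible tuple $\mathbf{J}=(J_1,\ldots,J_k)$ and set
\[
B_t=\Ab/J_t\quad\text{and}\quad \Tb=\Tb_{J_1}\boxtimes\cdots\boxtimes\Tb_{J_k}.
\]
First we extract from $\Mb$ a non-zero complex that is built from $\Tb$ alone. Then we describe its Koszul homology, and we show that this homology has no long gaps.

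\begin{lem}\label{lem:extract}
There are operator words $y_0,\ldots,y_k$ such that the complex
\[
X_{n_1,\ldots,n_k}=\cK(y_0\bullet^{n_1}y_1\cdots y_{k-1}\bullet^{n_k}y_k)
\]
is not exact and each of its homology modules has a finite filtration with quotients isomorphic to $\Tb$.
\end{lem}

\begin{proof}
For $0\le s\le L$, define a word $w_s(J)$ by modifying $w(J)=v(J)^L$ as follows. For each $r\le s$ such that $Q_r$ is a complement of $J$, replace the $r$-th copy of $v(J)$ by the letter $Q_r$. Then $w_0(J)=w(J)$, while $w_L(J)$ contains $Q_1\cdots Q_L$.

Choose $(s_1,\ldots,s_k)$ maximal, componentwise, such that $w_{s_1}(J_1)\cdots w_{s_k}(J_k)$ is alive. Then $s_t<L$ for all $t$. Set $Q^t=Q_{s_t+1}$, and call the $(s_t+1)$-th copy of $v(J_t)$ \emph{distinguished}. By maximality, $Q^t$ is a complement of $J_t$, and replacing this one copy by $Q^t$ gives a word that is not alive.

The alive word is a subword of some word $u$ such that $\cK(u)$ is not exact. Write $u=u_0z_1u_1\cdots z_ku_k$, where the segment $z_t$ contains the distinguished copy of $v(J_t)$ and the $u_t$ contain the other letters of the alive word. Our choices give:
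\begin{itemize}
\item[$(*)$] If one segment $z_t$ is replaced by any operator word containing $Q^t$, and further subspaces are inserted anywhere, then the resulting word has an exact complex $\cK$.
\end{itemize}
Define
\[
X_{n_1,\ldots,n_k}=\cK(u_0z_1\bullet^{n_1}u_1\cdots z_k\bullet^{n_k}u_k).
\]
Then $X_{0,\ldots,0}=\cK(u)$ is not exact. By $(*)$, the homology of $X$ is $Q^t$-pure in the $t$-th width. According to Remark~\ref{rem:several}, it is filtered by modules $\Tb_{J'_1}\boxtimes\cdots\boxtimes\Tb_{J'_k}$.

It remains to see that always $J'_t=J_t$. Let $Y_n$ be the complex $\cK$ of the word obtained from $u$ by replacing $z_t$ by $\bullet^n$. By $(*)$, the homology of $Y$ is $Q^t$-pure. Setting all widths but the $t$-th equal to zero turns $X$ into $\Delta_{z_t}Y$. Since $z_t$ contains $v(J_t)$, Lemma~\ref{lem:moves}(c) and \eqref{eq:separate} show that only $J_t$ can occur in the homology of $\Delta_{z_t}Y$.
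\end{proof}

Consider a word $a=a^1\cdots a^k$ of integers that is divided into $k$ possibly empty blocks. If the $j$-th letter $a_j$ lies in block $t$, set
\[
T_j=\bigoplus_p\,[\Tor_p^A(B_t,K)]_{a_j}.
\]
We refer to $p$ as the \emph{height} at position $j$. The next result presents $X$ as a twisted complex in the sense of Bondal and Kapranov \cite{BK}.

\begin{lem}\label{lem:model}
There is a non-zero graded vector space $E$ with a homogeneous basis $e_1,\ldots,e_N$ such that, for every $a$ as above, $\cK(y_0a^1y_1\cdots a^ky_k)$ is quasi-isomorphic to a complex
\[
U(a)=(E\otimes T_1\otimes\cdots\otimes T_n,\ \delta)
\]
with the following properties, where $E^r=\langle e_1,\ldots,e_r\rangle$.
\begin{itemize}
\item[(i)] $\delta$ maps $E^r\otimes T_1\otimes\cdots\otimes T_n$ into $E^{r-1}\otimes T_1\otimes\cdots\otimes T_n$.
\item[(ii)] $\delta$ is a sum of operators. Each of them lowers the height at every position in some non-empty set and is the identity at the other positions.
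\item[(iii)] Let $a'$ be obtained by deleting the $j$-th letter. The operators that do not involve position $j$ add up to the differential of $T_j\otimes U(a')$, with the usual signs.
\end{itemize}
\end{lem}

\begin{proof}
Let $F^t$ be the minimal graded free resolution of $B_t$ over $A$. Write $F^t=A\oplus F^t_+$, where $A=F^t_0$. Inserting $1\in F^t_0$ makes
\[
\FF_{n_1,\ldots,n_k}=(F^1)^{\otimes n_1}\otimes\cdots\otimes(F^k)^{\otimes n_k}
\]
a complex of multigraded $\OI$-modules in $k$ widths. It resolves $\Tb$. Its terms are free, with generators given by bases of the modules $\bigotimes_t(F^t_+)^{\otimes m_t}$. Thus $\FF$ computes morphisms out of $\Tb$ in the derived category.

Let $\cH^t$ be the complex of $A$-linear endomorphisms of $F^t$ that preserve the internal degree and vanish on $F^t_0$. We grade it by the amount by which a map lowers the homological degree. If $I_t$ is the kernel of $A\to B_t$, then $F^t/F^t_0$ is a shifted resolution of $I_t$. So $H^r(\cH^t)=[\Ext_A^{r-1}(I_t,B_t)]_0$, which vanishes for $r\le0$.

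A tensor $\psi\in\bigotimes_t(\cH^t)^{\otimes m_t}$ defines an endomorphism $\widehat\psi$ of $\FF$: apply its factors, in order, at $m_t$ positions of block $t$ for each $t$, and sum over all choices of positions. This commutes with insertions because the factors kill $F^t_0$. On $\bigotimes_t(F^t_+)^{\otimes m_t}$, the map $\widehat\psi$ equals $\psi$, and it vanishes if some block $t$ has fewer than $m_t$ positions. By triangularity, we get an isomorphism of complexes
\[
\Hom(\FF,\FF)\cong\prod_{m_1,\ldots,m_k}\ \bigotimes_t(\cH^t)^{\otimes m_t}.
\]
Let $\cH^t_+\subset\cH^t$ consist of everything of degree at least $2$ and of a complement of the coboundaries in degree $1$. It is a quasi-isomorphic subcomplex, and it is closed under composition. Hence the maps $\widehat\psi$ with $\psi\in\bigotimes_t(\cH^t_+)^{\otimes m_t}$ span a differential graded subalgebra $\cE\subset\Hom(\FF,\FF)$. The factor indexed by $(m_1,\ldots,m_k)$ has cohomology only in degrees at least $m_1+\cdots+m_k$. So the inclusion of $\cE$ is a quasi-isomorphism. Note that the elements of $\cE$ of positive degree are sums of maps $\widehat\psi$ with $m_1+\cdots+m_k\ge1$.

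Refining the truncations of $X$ gives exact triangles $X^{r-1}\to X^r\to\Tb[q_r]\to$ with $X^0=0$, $X^N=X$ and $q_1\ge\cdots\ge q_N$. Let $e_r$ have degree $q_r$. We claim that $X^r$ is isomorphic, in the derived category, to $E^r\otimes\FF$ with a differential $d_\FF+\delta$, where $\delta$ is a strictly upper triangular matrix with entries in $\cE$.

Assume this for $X^{r-1}$. The inclusion $E^{r-1}\otimes\cE\subset\Hom(\FF,E^{r-1}\otimes\FF)$ is a quasi-isomorphism, as one sees by filtering $E^{r-1}$. So the attaching map $\Tb[q_r-1]\to X^{r-1}$ is represented by a cocycle in $E^{r-1}\otimes\cE$. Its cone has the claimed form.

The entry of $\delta$ from $e_r$ to $e_{r'}$, where $r'<r$, has degree $q_{r'}-q_r+1\ge1$. Now tensor with $K$ over the polynomial ring and take the component of degree $a$. Then $d_\FF$ becomes zero by minimality. Properties (i)--(iii) follow from the form of the maps $\widehat\psi$.
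\end{proof}

The following lemma is the heart of the non-vanishing result. Its proof shows that adding a letter cannot create a long gap in the homology.

\begin{lem}\label{lem:gaps}
There is a constant $G$ with the following property. Let $a$ be a word such that all $T_j$ are non-zero, and let $p_j$ be a height occurring in $T_j$. Then $H_q(U(a))\ne0$ for some $q$ with $|q-(p_1+\cdots+p_n)|\le G$.
\end{lem}

\begin{proof}
Let $a^+$ be obtained from $a$ by inserting one letter, whose associated space is $T\neq0$. Shifting degrees, we may assume that the least height in $T$ is $0$. Let $h\le c$ be the largest height, and write $T^{(p)}$ for the part of height $p$. By (ii) and (iii), the height at the new position filters $U(a^+)$. This gives a spectral sequence
\[
E^1_{p,q}=T^{(p)}\otimes H_q(U(a))\ \Longrightarrow\ H_{p+q}(U(a^+)).
\]
Set $R=N(c+1)$.

\smallskip

\emph{Claim 1. Suppose that $H_q(U(a))\ne0$. If the homology of $U(a)$ vanishes in the degrees $q+1,\ldots,q+c$, then $H_{q+h}(U(a^+))\ne0$. If it vanishes in the degrees $q-c,\ldots,q-1$, then $H_q(U(a^+))\neq0$.}

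The subspaces $E^r$ induce a finite filtration of $H_q(U(a))$. By (i), the differential $d^1$ strictly lowers this filtration. Hence $d^1$ is not injective on $E^1_{h,q}$, and it is not surjective onto $E^1_{0,q}$. Under the first hypothesis, no other differential affects the position $(h,q)$. Under the second, no other differential affects $(0,q)$.

\smallskip

\emph{Claim 2. If $H_{q'}(U(a^+))=0$ whenever $|q'-q|\le R$, then $H_q(U(a))=0$.}

Insert $N$ adjacent copies of the new letter into $a$. By (ii), we obtain subquotient complexes by replacing $T$ by $T^{(0)}$ or by $T/T^{(0)}$ at some of the new positions. Let $V_r$ have $T/T^{(0)}$ at the first $r$ new positions and $T^{(0)}$ at the others. Let $V'_r$ agree with $V_r$, except that it has $T$ at the $r$-th new position. There are exact sequences
\[
0\to V_{r-1}\to V'_r\to V_r\to0 .
\]
Filter $V'_r$ by the heights at the other new positions. By (iii), the quotients are sums of copies of $U(a^+)$, shifted by at most $(N-1)c$. Thus $H_{q+r-1}(V'_r)=0$. So all connecting maps in
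\[
H_{q+N}(V_N)\to H_{q+N-1}(V_{N-1})\to\cdots\to H_q(V_0)
\]
are surjective. Each of them is induced by a component of $\delta$. By (i), their composition is zero. Hence $H_q(V_0)=0$. The claim follows because $V_0=(T^{(0)})^{\otimes N}\otimes U(a)$.

\smallskip

Call $q$ a \emph{homology degree} of a complex if its $q$-th homology is non-zero. By (ii), the complex $U(\emptyset)$ is $E$ with zero differential. Claim 1 and induction show that $U(a)$ has the homology degrees
\[
q_N+\sum_j(\text{least height in }T_j)\quad\text{and}\quad q_1+\sum_j(\text{largest height in }T_j).
\]
It now suffices to prove that consecutive homology degrees of $U(a)$ differ by at most $G_0=\max\{q_1-q_N,\,2R+c\}$. This is true for the empty word.

Assume it for $a$, and suppose that $U(a^+)$ has consecutive homology degrees $\alpha<\beta$ with $\beta-\alpha>G_0$. By Claim 2, the complex $U(a)$ has no homology degree strictly between $\alpha+R$ and $\beta-R$. By the spectral sequence, it has one in $[\alpha-h,\alpha]$ and one in $[\beta-h,\beta]$. So it has consecutive homology degrees $\alpha'\le\alpha+R$ and $\beta'\ge\beta-R$. Since $\beta'-\alpha'>c$, Claim 1 shows that $\alpha'+h$ and $\beta'$ are homology degrees of $U(a^+)$. We have $\alpha'+h<\beta$ and $\beta'>\alpha$. This forces $\alpha'+h\le\alpha$ and $\beta'\ge\beta$. Hence $\beta'-\alpha'>G_0$, a contradiction.
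\end{proof}

\begin{prop}\label{prop:nonvanishing}
For each admissible tuple $\mathbf{J}$ there is a constant $C$ such that, for $n\gg0$, every element of $\Bet_n(\mathbf{J})$ is at distance at most $C$ from $\Bet(\M_n)$.
\end{prop}

\begin{proof}
Let $r$ be the total length of the words $y_0,\ldots,y_k$. Set $m=m_0+r$, with $m_0$ as in Lemma~\ref{lem:zeros}. Let $n\ge m$ and $(i,a)\in\Bet_n(\mathbf{J})$. Replace the first $m$ letters of $a$ by zeros, assign height zero to them, and put them into the first block. This moves $(i,a)$ by a bounded distance. So we may assume that $a^1$ begins with $0^m$.

By Lemmas~\ref{lem:model} and~\ref{lem:gaps}, the complex $\cK(y_0a^1y_1\cdots a^ky_k)$ has non-zero homology in a degree $q$ with $|q-i|\le G$. Apply Lemma~\ref{lem:convert} to each of the $r$ letters that are subspaces. We obtain a pair $(q',b)\in\Bet(\M_{n+e})$ with $|q'-q|\le r$, where $b$ arises from $a$ by inserting $e\le r$ letters outside the blocks. In particular, $b$ contains $m$ consecutive zeros. By Lemma~\ref{lem:zeros}, we may delete $e$ of them. The result lies in $\Bet(\M_n)$.
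\end{proof}

\section{Limit Shapes}\label{sec:shape}

We are ready to prove the main results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $\Bet_n(\mathbf{J})$ depend only on the sequence of the sets
\[
\{(p,d)\mid d\le D,\ \beta_{p,d}(\Ab/J_t)\ne0\},\qquad t=1,\ldots,k.
\]
Since $k\le L$, there are only finitely many such sequences. Choose one admissible tuple for each sequence that occurs. By Propositions~\ref{prop:locate} and~\ref{prop:nonvanishing}, there is a constant $C$ such that, for $n\gg0$, the set $\Bet(\M_n)$ is $C$-close to the union of the sets $\Bet_n(\mathbf{J})$ for the chosen tuples.

It remains to remove the truncation. Suppose that $\beta_{p,d}(\Ab/J_t)\ne0$ with $d\le D$. Then $(np,d^n)\in\Bet_n(\mathbf{J})$. For large $n$, every word near $d^n$ contains the letter $d$. Hence $d\le D_0$ by Lemma~\ref{lem:D0}. In particular, the preimage of $J_t$ in $A$ has no minimal generators in the degrees $D_0+1,\ldots,D$. Let $J'_t\subset A$ be generated by its elements of degree at most $D_0$. Then $A/J'_t$ and $\Ab/J_t$ agree up to degree $D$, and so do their Betti numbers. By \eqref{eq:D}, the algebra $A/J'_t$ has no Betti numbers in larger degrees.

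Let $\cC$ consist of the tuples $(A/J'_1,\ldots,A/J'_k)$. The K\"unneth formula identifies $\Bet_n(\mathbf{J})$ with the union of the sets $\Bet$ of the corresponding products \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
All letters in the words under consideration are bounded. So pairs $(i,a)$ at a bounded distance have total degrees at a bounded distance.

Fix $(B_1,\ldots,B_k)\in\cC$, and let $S$ be the union of the supports of the Betti tables of the $B_t$. The supports of the Betti tables of the products \eqref{eq:product}, taken together, form the set of sums of $n$ elements of $S$. This set lies in $n\cdot\Pi(B_1,\ldots,B_k)$. Conversely, write a point of the dilated polygon as $\sum_{s\in S}\lambda_ss$ with $\lambda_s\ge0$ and $\sum\lambda_s=n$. Rounding down the $\lambda_s$ and adding copies of $(0,0)\in S$ gives a sum of $n$ elements of $S$ at a bounded distance. The first assertion now follows from Theorem~\ref{thm:main}.

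For the second, consider the module whose width $n$ component is
\begin{equation}\label{eq:concatenation}
\bigoplus_{n_1+\cdots+n_k=n-k+1}B_1^{\otimes n_1}\otimes A\otimes B_2^{\otimes n_2}\otimes A\otimes\cdots\otimes A\otimes B_k^{\otimes n_k}.
\end{equation}
It is a multigraded quotient of $\Fb^{k-1}$, where the factors $A$ sit in the columns in the image of $\pi$. Its limit shape is $\Pi(B_1,\ldots,B_k)$. Direct sums realize unions.
\end{proof}

Corollary~\ref{cor:reg} follows by maximizing $j-i$ and $i$ on $n\Omega$.

\begin{ex}\label{ex:shapes}
Let $c=1$. The non-zero graded quotients of $A=K[x]$ are $A$ and the algebras $K[x]/(x^d)$ with $d\ge1$. Hence every limit shape is a union of possibly degenerate triangles with vertices $(0,0)$, $(1,d)$ and $(1,d')$, or it is contained in $\{(0,0)\}$.

Take $B_1=K[x]/(x^2)$ and $B_2=K[x]/(x^3)$. The module $n\mapsto B_1^{\otimes n}\oplus B_2^{\otimes n}$ has two segments as its limit shape, as in Murai's theorem. The module \eqref{eq:concatenation} for $(B_1,B_2)$ has the entire triangle between these segments as its limit shape. Regularity and projective dimension grow at the same rates in both cases.
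\end{ex}

\section{Undecidability}\label{sec:undecidable}

In this section we show that the bounded error can encode any computation.

A \emph{two-counter machine} has finitely many states and two counters with values in $\N_0$. In each state it either increments a counter, or it tests whether a counter is zero and decrements it if it is not. The next state depends on the current state and on the outcome of the test. We start the machine with both counters equal to zero and let it run forever.

\begin{thm}\label{thm:machine}
Given a two-counter machine in which some states are marked, one can compute an integer $c$ and generators of a squarefree monomial $\OI$-ideal $\Ib\subset\Pb$ such that, for all $n\ge1$,
\[
\reg(\Pb_n/\Ib_n)=\begin{cases}4&\text{if the machine is in a marked state after $n-1$ steps},\\ 3&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{proof}
We proceed in three steps.

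(I) We simulate the machine by an automaton with three pebbles on $[n]$. Pebbles $1$ and $2$ store the counters plus one, and pebble $3$ is a clock. Each move changes the state and takes one pebble from a position $i$ to a position $i'$, subject to one of the conditions
\begin{equation}\label{eq:conditions}
i'=i+1,\qquad i'=i-1,\qquad i=i'=1,\qquad i'=1,\qquad (i,i')=(n,1).
\end{equation}
In a state of the machine, the automaton advances the clock and enters an auxiliary state. From there it carries out the instruction of the machine. If instead the clock is at $n$ and the state is marked, it uses three moves to reset the pebbles $3$, $1$ and $2$ to position $1$, and it enters the initial state. In all other situations no move is possible.

At most one move applies to any configuration, and consecutive moves use different pebbles. An infinite run must contain a reset. After a reset, the automaton simulates $n-1$ steps of the machine. Hence an infinite run exists if and only if the machine is in a marked state after $n-1$ steps.

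(II) Identify the states of the automaton with $\Z/m\Z$, and set $V_n=[3]\times\Z/m\Z\times[n]$. Call a subset of $V_n$ a \emph{rainbow} if it has the form $\{(s,\gamma_s,i_s)\mid s\in[3]\}$. It represents the configuration with state $\gamma_1+\gamma_2+\gamma_3$ and pebble positions $i_1,i_2,i_3$. A move of pebble $s$ changes $i_s$ as prescribed and changes $\gamma_s$ so that the sum becomes the new state. Thus it replaces exactly one element of the rainbow.

The moves are the edges of a simple graph $G_n$ on the set of rainbows, in which every vertex has at most one outgoing edge. So $G_n$ contains a cycle if and only if the automaton has an infinite run.

Let $c=3m+1$. Identify $V_n$ with the variables in the first $3m$ rows, and let $z=x_{c,1}$. Define a simplicial complex $\Gamma_n$ on the variables of $\Pb_n$. Its faces are
\begin{itemize}
\item all sets with at most three elements;
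\item the unions of two rainbows that are adjacent in $G_n$;
\item the sets $\{z\}\cup\sigma$, where $\sigma\subset V_n$ has three elements and is not a rainbow.
\end{itemize}
Let $\Ib_n$ be the Stanley-Reisner ideal of $\Gamma_n$.

If one of the conditions \eqref{eq:conditions} holds after inserting columns, then it held before. The same is true for the condition that $z$ lies in the first column. Thus insertions map non-faces to non-faces, and $\Ib$ is an $\OI$-ideal. A minimal non-face has at most five elements. Moreover, being a face is not affected by shortening a non-empty run of unused columns to a single column. Hence $\Ib$ is generated in widths at most $11$, and its generators can be computed.

(III) Write a $3$-chain of $\Gamma_n$ as $\xi+z*\eta$, where $\xi$ is a combination of faces of the second kind and $\eta$ is a combination of non-rainbows. It is a cycle if and only if $\eta=-\partial\xi$. Such an $\eta$ exists if and only if no rainbow appears in $\partial\xi$. The boundary of a face of the second kind contains exactly two rainbows. They have opposite signs if we order the vertices by their pebble index. It follows that $\widetilde H_3(\Gamma_n;K)\cong H_1(G_n;K)$.

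By Hochster's formula \cite[Corollary 5.12]{MS}, the regularity of $\Pb_n/\Ib_n$ is the largest $j+1$ such that an induced subcomplex of $\Gamma_n$ has non-zero $\widetilde H_j$. Since $\dim\Gamma_n\le3$, the regularity is at most $4$, with equality if and only if $\widetilde H_3(\Gamma_n;K)\ne0$. It is at least $3$ because the union of $\{z\}$ and a rainbow is a minimal non-face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
It is undecidable whether a two-counter machine, started with empty counters, reaches a given halting state \cite{Mi}. Modify the machine so that, from this state on, it alternates between a marked and an unmarked state. Mark no other state. Then the regularity in Theorem~\ref{thm:machine} is eventually linear if and only if the halting state is never reached.
\end{proof}

\section{Concluding Remarks and Conjectures}

Theorem~\ref{thm:main} gives an outer bound for every finitely generated $\Z$-graded $\OI$-module $\M=\Fb/\Nb$. Indeed, after shifting the degrees of the generators, $\Fb/\ini(\Nb)$ is multigraded, and its Betti numbers dominate those of $\M$. Hence the Betti table of $\M_n$ is supported in a bounded neighborhood of $n\Omega$, where $\Omega$ is the limit shape of the initial module. In general this bound should not be expected to be sharp.

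Our proof of the two-sided statement does not extend to this setting. The operator $\Delta_Q$ forgets the degree of one column while retaining the degree of the others, and this requires the multigrading. Nevertheless, we expect that the height of the table behaves in the same way.

\begin{conj}\label{conj:graded}
If $\M$ is a finitely generated $\Z$-graded $\OI$-module over $\Pb$ with $\M_n\neq0$ for $n\gg0$, then there is an integer $r\ge0$ such that $\reg\M_n-rn$ is bounded for $n\gg0$.
\end{conj}

Finally, the equivariant Hilbert series can be computed by \cite[Algorithm 7.2]{N}, whereas Theorem~\ref{thm:undecidable} rules out an algorithm for the exact eventual behavior of the Betti tables. The limit shape lies between these two. It would be interesting to know whether it can be computed from a presentation of $\M$. By the proof of Theorem~\ref{thm:main}, this is a question about the set of alive words.

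\end{document}
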